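# A Lang–Weil theorem in degree o(q), and the Minkowski length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A geometrically irreducible variety of dimension $m$ and degree $D$ over $\mathbb F_q$ has at most about $Dq^m$ rational points. We prove that when $D=o(q)$ the ratio $\#X(\mathbb F_q)/(Dq^m)$ can accumulate only at $1,\frac12,\frac13,\dots$ and $0$. The range and the error term are optimal. For a hypersurface with many points we also determine the approximate shape of its Newton polytope. We deduce that the Minkowski length governs the minimum distance of toric codes in every dimension and characteristic, uniformly in the polytope. We also determine the asymptotic genus spectrum of maximal curves.

## 1. Introduction

Let $q$ be a power of a prime $p$, and let $P\subset\mathbb R^d$ be a lattice polytope of positive dimension. Let $N_P(q)$ be the largest number of zeros in $(\mathbb F_q^*)^d$ of a nonzero Laurent polynomial over $\mathbb F_q$ with exponents in $P$. If $P\subset[0,q-2]^d$, the toric code of $P$ has minimum distance $(q-1)^d-N_P(q)$.

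The *Minkowski length* $L(P)$ is the largest number of lattice segments whose Minkowski sum lies in $P$. It was introduced in [SS1] in order to estimate $N_P(q)$. In [SS2], Soprunov and Soprunova defined the *rational Minkowski length*
$$\lambda(P)=\sup_t L(tP)/t=\lim_t L(tP)/t .$$
They proved that $L(tP)$ is eventually quasi-linear, so that $L(tP)=t\lambda(P)+O_P(1)$.

### Previous results

The problem of bounding $N_P(q)$ sharply by geometric invariants of $P$ is posed in [MSS]. The best general results are the following, where $L=L(P)$.

- For polygons, $N_P(q)\le L(q-1)+2\sqrt q-1$ once $q$ exceeds roughly the square of the area [SS1], improving [LS]. For the dilates $tP$ this requires $q\gg t^4$.
- For $d=3$ a similar bound holds if $p>41$ and $q$ exceeds a threshold depending on $L$ and the volume [MSS].
- For arbitrary $d$, the Lang–Weil theorem gives $N_P(q)\sim Lq^{d-1}$ for fixed $P$ as $q\to\infty$.

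The obstacle to going further is irreducible factors of large degree. The Lang–Weil estimate [LW, CM, Sl] has error term $(D-1)(D-2)q^{m-1/2}+\cdots$. It is an asymptotic formula only for $D=o(q^{1/4})$, and it is weaker than the trivial bound once $D$ exceeds about $\sqrt q$.

Beyond that range there are the Stöhr–Voloch upper bounds for curves [SV]. There are also formulas for special plane curves, namely those that are Frobenius nonclassical for lines [HV, BH] or, under further hypotheses, for conics [Gi]. See also [AB, ADL].

### New results

**Theorem A.** *For $m\ge1$ and $\varepsilon>0$ there are $c,C>0$ with the following property. Let $X$ be a geometrically irreducible affine or projective variety over $\mathbb F_q$, of dimension $m$ and degree $D$, with $\#X(\mathbb F_q)\ge\varepsilon Dq^m$. Then for some integer $1\le k\le C$,*
$$\Big|\#X(\mathbb F_q)-\frac Dk\,q^m\Big|\le C\,D^{3/2}q^{m-1/2}.$$
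*If $D\le c\max(p,\sqrt q)$, this holds with $k=D$; in particular $D\le C$.*

The relative error is $O(\sqrt{D/q})$, and no smoothness is assumed. The main term with $k=D$ is that of Lang–Weil. The formulas of [HV] and [Gi] are instances of $k=1$ and $k=2$.

**Theorem B.** *For $d\ge2$ and $\varepsilon>0$ there are $c,C>0$ with the following property. Let $f\in\mathbb F_q[x_1,\dots,x_d]$ be absolutely irreducible, not a monomial, and of degree $D\le cq$. Suppose $f$ has $\alpha q^{d-1}$ zeros in $\mathbb F_q^d$, with $\alpha\ge\varepsilon D$. Then there is a lattice polytope $R\subset[0,C]^d$ of positive dimension such that the Newton polytope of $f$ is within Hausdorff distance $CD^{3/2}q^{-1/2}$ of a translate of $\alpha R$.*

**Theorem C.** *For each $d$ there are $c,C>0$ such that the following holds for all $q$ and all $P\subset\mathbb R^d$. Put $L=L(P)$ and $\lambda=\lambda(P)$.*

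1. $\big|N_P(q)-L(q-1)^{d-1}\big|\le C\lambda^{3/2}q^{d-3/2}$.
2. *If $\lambda\le c\max(p,\sqrt q)$, then*
$$N_P(q)\le\lambda q^{d-1}\qquad\text{and}\qquad N_P(q)\le L(q-1)^{d-1}+C(1+\lambda-L)^{3/2}q^{d-3/2}.$$

Part 1 gives $\lambda$ an arithmetic meaning:
$$N_{tP}(q)\sim\lambda(P)\,t\,q^{d-1}\qquad\text{whenever } t\to\infty \text{ and } t/q\to0.$$
The first bound in part 2 is a Schwartz–Zippel lemma with the degree replaced by $\lambda$. By [SS2], the factor $1+\lambda-L$ in the second bound stays bounded along the dilates of any polytope.

**Corollary D.** *There is an absolute $c>0$ such that $N_P(q)\le L(q-1)+\lfloor2\sqrt q\rfloor-1$ for every lattice polygon with $L\le c\max(p,\sqrt q)$.*

For dilates over prime fields, this lowers the threshold of [SS1] from $p\gg t^4$ to $p\gg t$.

A smooth projective curve of genus $g$ over $\mathbb F_{r^2}$ is *maximal* if it has $r^2+1+2gr$ points. The three largest genera of such curves are about $r^2/2$, $r^2/4$ and $r^2/6$, by work of Ihara, Fuhrmann–Torres and Korchmáros–Torres (see [KT2]). The recent paper [Ta] concerns the range above about $r^2/8$. The next result is less precise at the top of the spectrum, but covers all genera of order $r^2$.

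**Corollary E.** *A maximal curve over $\mathbb F_{r^2}$ of genus $g\ge\varepsilon r^2$ satisfies $g=r^2/(2k)+O_\varepsilon(r^{3/2})$ for an integer $1\le k=O_\varepsilon(1)$. As $r\to\infty$, the limit points of $2g/r^2$ are exactly $0$ and the numbers $1/k$.*

Section 7 gives examples showing sharpness. We do not compute the constants, and we claim no improvement over small fields.

### Method

Stepanov's method (see [Sch]), in the osculating form of [SV], shows that a hypersurface with many points carries an auxiliary hypersurface of bounded degree $k$. It is defined over the function field and passes through both the generic point and its Frobenius image.

On a plane section, the number of rational points is the degree of a greatest common divisor, as in [CZ]. We evaluate this gcd by Néron's quasi-equivalence of heights on the *auxiliary* curve. Lemma 2.3 and its use for gcds are function-field versions of arguments known over number fields [Ha, Ab].

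## 2. Preliminaries

Let $\mathbb F$ be an algebraic closure of $\mathbb F_q$, and let $N(f)$ be the number of zeros of $f$ in $\mathbb F_q^d$. Implied constants depend only on the dimension and on parameters declared fixed. The letter $c$ denotes a sufficiently small positive constant with the same dependence. In particular, $D\le cq$ forces $q$ to be large. Put
$$\eta=D^{3/2}q^{-1/2},$$
so that $D^2/q\le\eta\le D$ when $D\le q$.

We use four standard facts.

**(F1)** An affine algebraic set over $\mathbb F$ of pure dimension $m$ and degree $\delta$ has at most $\delta q^m$ rational points [LR]. Hence coprime $f,g$ have at most $\deg f\deg g\cdot q^{d-2}$ common zeros in $\mathbb F_q^d$.

**(F2)** A nonzero polynomial $\rho$ in $n$ variables over an extension field of $\mathbb F_q$ satisfies $\sum_{a\in\mathbb F_q^n}\operatorname{mult}_a\rho\le q^{n-1}\deg\rho$ [DKSS]. In particular, if $\deg\rho<q$ then $\rho$ is nonzero somewhere on $\mathbb F_q^n$.

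**(F3)** Let $A$ be an irreducible polynomial that involves the variable $Y$ and does not divide $B$. Then $\operatorname{Res}_Y(A,B)$ is a nonzero element of the ideal $(A,B)$, free of $Y$, of degree at most $\deg A\deg B$. Its coefficients are forms of degree $\deg_YB$ in the coefficients of $A$, and of degree $\deg_YA$ in those of $B$.

**(F4)** (Noether; [Sch, Ch. V].) For each $k$ there are finitely many integer polynomials in the coefficients of a bivariate polynomial $F$ of degree at most $k$, with the following property. Over any field, $F$ is absolutely irreducible of degree $k$ if and only if one of them is nonzero.

### Coordinates

In Sections 2–5, $d\ge2$ and $f\in\mathbb F_q[x_1,\dots,x_d]$ is absolutely irreducible of degree $D$. Let $X=\{f=0\}$ and $K=\mathbb F(X)$, and let $\xi\in X(K)$ be the generic point. Write
$$x'=(x_1,\dots,x_{d-1}),\qquad x^q=(x_1^q,\dots,x_d^q),\qquad\Delta=\partial f/\partial x_d.$$

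The coordinates are *good* if $f$ is monic of degree $D$ in $x_d$ and $\Delta\ne0$. If $q>D+1$, we can arrange this by scaling $f$ and making an $\mathbb F_q$-linear change of coordinates. Indeed, by (F2) we can choose the last basis vector $w$ with $f_D(w)\sum w_i\partial_if\neq0$, where $f_D$ is the top homogeneous part of $f$.

For $u\in\mathbb F_q^{d-2}$, write $g_u=g(u,x_{d-1},x_d)$.

**Lemma 2.1.** *In good coordinates, let $g\in\mathbb F[x]$ with $f\nmid g$. Then:*

(a) $\sum_a\operatorname{ord}_a(g|_X)\le D\deg g\cdot q^{d-2}$, *summed over $a\in X(\mathbb F_q)$ with $\Delta(a)\ne0$;*

(b) $\sum_u\deg\gcd(f_u,g_u)\le D\deg g\cdot q^{d-3}$.

*Proof.* Let $\rho=\operatorname{Res}_{x_d}(f,g)$. This is the determinant of multiplication by $g$ on the free $\mathbb F[x']$-module $\mathbb F[x]/(f)$.

(a) Fix $a'\in\mathbb F_q^{d-1}$. For each point $a$ of the sum lying above $a'$, Hensel's lemma splits off from $f$ a factor $x_d-\varphi_a$ with $\varphi_a\in\mathbb F[[x'-a']]$. So $\prod_a g(x',\varphi_a)$ divides $\rho$. Apply (F2).

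(b) For $d=2$ the sum is zero. Otherwise regard $\rho$ as a polynomial in $x_1,\dots,x_{d-2}$ over $\mathbb F(x_{d-1})$. At $u$ the matrix of multiplication by $g$ has corank $\deg\gcd(f_u,g_u)$, so $\rho$ vanishes there to at least that order. Apply (F2). ∎

**Lemma 2.2.** *Suppose $\Delta\neq0$. There is $\Phi(x,z)\in\mathbb F[x][[z_1,\dots,z_{d-1}]]^d$ whose first $d-1$ coordinates are $x'+\Delta^2z$, with*
$$\Phi(x,0)=x,\qquad f(\Phi(x,z))=f(x).$$
*For $J\ne0$, the coefficient of $z^J$ in $\Phi$ has degree at most $2|J|D$, and $x_d$-degree at most $2|J|\deg_{x_d}f$.*

*Proof.* Taylor expansion gives
$$\frac{f(x'+\Delta^2z,\,x_d+\Delta w)-f(x)}{\Delta^2}=w+\sum_{2|I|+j\ge2}c_{Ij}(x)z^Iw^j,$$
where the $c_{Ij}$ are polynomials of degree at most $(2|I|+j-1)D$. Set the right side equal to zero and solve recursively for $w=\sum_{J\ne0}w_J(x)z^J$. By induction, $\deg w_J\le(2|J|-1)D$. The same induction bounds the $x_d$-degree. Put $\Phi=(x'+\Delta^2z,\,x_d+\Delta w)$. ∎

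For $A\in\overline K[y_1,\dots,y_d]$, let $\operatorname{ord}A$ be the order at $z=0$ of $A(\Phi(\xi,z))$. It is additive on products, and the polynomials of order at least $M$ form an ideal. Moreover
$$\operatorname{ord}f=\infty,\qquad \operatorname{ord}\rho\le\deg\rho\quad\text{for }0\ne\rho\in\overline K[y'].\tag{2.1}$$

### Heights

Let $E$ be the function field of a curve over $\mathbb F$. The height of a nonzero vector over $E$ is
$$h(a_0:\dots:a_n)=-\sum_v\min_i v(a_i),$$
summed over the places of $E$. Put $h(a)=h(1:a)$. The height of a polynomial is the height of its coefficient vector. A root of a nonzero $\rho\in E[T]$ has height at most $h(\rho)$. Applying forms of degree $j$ with constant coefficients multiplies the height by at most $j$.

**Lemma 2.3.** *Fix $s$. Let $F\in E[T,Y]$ be irreducible, with $m=\deg_TF$ and $n=\deg_YF$ in $[1,s]$. Suppose $h(F)\le h_0$, where $h_0>0$. If $a,b\in E$ and $F(a,b)=0$, then*
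$$m\,h(a)-n\,h(b)=O\Big(\sqrt{h_0\max(h(a),h(b))}\Big).$$

*Proof.* By symmetry it suffices to show that $nh(b)\le mh(a)+O(\sqrt{h_0h(b)})$. Scale $F$ so that one of its coefficients is $1$. Let $t\ge n$ be an integer and put $l=\lfloor mt/n\rfloor$. Consider the equation
$$AY^t-B=FV,$$
where $A,B$ have bidegree at most $(l,n-1)$ and $V$ has bidegree at most $(l-m,t-1)$.

This is a system of $(l+1)(t+n)=O(t^2)$ linear equations. The unknowns outnumber the equations by $n(l+1)-mt>0$. Cramer's rule gives a nonzero solution of height $O(t^2h_0)$. Here $A\ne0$, because $F$ divides no nonzero $B$ with $\deg_YB<n$.

Suppose $A(a,b)=0$. Then $a$ is a root of $\operatorname{Res}_Y(F,A)\neq0$, so $h(a)=O(t^2h_0)$. Since $b$ is a root of $F(a,Y)\ne0$, we get $h(b)\le h_0+mh(a)<C_1t^2h_0$ for some $C_1=C_1(s)$.

Now take $t=\lfloor\sqrt{h(b)/(C_1h_0)}\rfloor$. If $t<n$, then $h(b)=O(h_0)$ and the claim is trivial. Otherwise $A(a,b)\ne0$, so $b^t=B(a,b)/A(a,b)$. Therefore
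$$t\,h(b)\le l\,h(a)+(n-1)h(b)+O(t^2h_0).$$
Dividing by $t$ proves the claim. ∎

## 3. The auxiliary hypersurface

**Definition.** A *Frobenius equation of complexity $s$* for $f$ is a polynomial $G\in\mathbb F[x,y]$, with $\deg_xG\le sD$ and $\deg_yG\le s$, such that $G_\xi:=G(\xi,y)\in K[y]$ is absolutely irreducible and
$$G_\xi(\xi)=G_\xi(\xi^q)=0.$$
Its *degree* is $k=\deg G_\xi$.

We discard the terms of $G$ whose coefficient is divisible by $f$, so that $\deg_yG=k$. The notion is invariant under $\mathbb F_q$-linear changes of coordinates.

**Proposition 3.1.** *Fix $\varepsilon>0$. If $D\le cq$ and $N(f)\ge\varepsilon Dq^{d-1}$, then $f$ has a Frobenius equation of complexity $O(1)$.*

*Proof.* Use good coordinates and put $\Lambda=\lceil2/\varepsilon\rceil$. Let $k\ge1$ be least such that some nonzero $A\in\overline K[y]$ of degree at most $k$ has $\operatorname{ord}A\ge\Lambda k$. This imposes at most $(\Lambda k)^{d-1}$ linear conditions on $\binom{k+d}d$ unknowns, so $k$ exists and $k=O(1)$.

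By Lemma 2.2, the entries of this linear system are polynomials in $\xi$ of degree $O(D)$. Cramer's rule gives a nonzero solution $G_\xi=G(\xi,y)$ with $\deg_xG=O(D)$. It vanishes at $\xi$. Since $k$ is minimal and both degree and order are additive, $G_\xi$ has degree $k$ and is absolutely irreducible.

It remains to show that $f$ divides $g(x)=G(x,x^q)$. Let $a\in X(\mathbb F_q)$ with $\Delta(a)\ne0$, and work in the completed local ring of $X$ at $a$. The entries of $z=((x')^q-x')/\Delta^2$ lie in the maximal ideal. Both $x^q$ and $\Phi(x,z)$ are points of $X$ reducing to $a$, and their first $d-1$ coordinates agree. By Hensel's lemma they are equal.

The coefficients of $z^J$ in $G(x,\Phi(x,z))$ with $|J|<\Lambda k$ are divisible by $f$. Hence $\operatorname{ord}_a(g|_X)\ge\Lambda k$. If $f\nmid g$, then (F1) and Lemma 2.1(a) give
$$N(f)\le D^2q^{d-2}+\frac{D(kq+O(D))q^{d-2}}{\Lambda k}\le\Big(\frac\varepsilon2+O(D/q)\Big)Dq^{d-1},$$
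a contradiction. ∎

**Proposition 3.2.** *Fix $s$. Let $G$ be a Frobenius equation of complexity $s$ and degree $k$, and let $D\le cq$. Then:*

(a) *$\xi$ is a smooth point of $\{G_\xi=0\}$;*

(b) *either $k=D$ or $D\gg\max(p,\sqrt q)$.*

*Proof.* Use good coordinates.

*Step 1: if $\rho\in\mathbb F[x,y']$ has $\deg_x\rho<q$ and $\rho(\xi,(\xi')^q)=0$, then $\rho(\xi,y')=0$.*

Reduce $\rho$ modulo $f(x)$ so that $\deg_{x_d}\rho<D$. This does not increase $\deg_x\rho$. Then $\rho(x,(x')^q)$ is divisible by $f$ and has $x_d$-degree less than $D$, so it is zero. As $\deg_x\rho<q$, distinct monomials remain distinct under this substitution. So $\rho=0$.

In particular, $G_\xi$ involves $y_d$.

*Step 2: the coefficients of $G_\xi$ are constant to high order, up to a common factor.*

Let $\sigma:K\to K[[z]]$ be the $\mathbb F$-embedding with $\sigma(\xi)=\Phi(\xi,z)$. It acts on polynomials through their coefficients. Write
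$$G(\Phi(x,z),y)=\sum_JG_J(x,y)z^J,\qquad\text{so that}\quad \deg_xG_J\le(s+2|J|)D.$$
Apply $\sigma$ to $G(\xi,\xi^q)=0$. Since $\Phi(\xi,z)^q\equiv\xi^q\pmod{(z)^q}$, we get $G_J(\xi,\xi^q)=0$ for $|J|<q$.

Let $M=\lfloor q/(4sD)\rfloor$ and $|J|<M$. Suppose $G_\xi$ does not divide $G_J(\xi,y)$. Then their resultant in $y_d$ is nonzero and vanishes at $(\xi')^q$. Its coefficients are polynomials in $\xi$ of degree at most $2s^2D+2s|J|D<q$. This contradicts Step 1.

So each such $G_J(\xi,y)$ is a scalar multiple of $G_\xi$. Let $\bar G$ be $G_\xi$ divided by one of its nonzero coefficients. Then $\bar G^\sigma\equiv\bar G\pmod{(z)^M}$.

The coefficients of $z_1,\dots,z_{d-1}$ in $\sigma$ form a basis of the $\mathbb F$-derivations of $K$. As $M\ge2$, all derivations kill the coefficients of $\bar G$, which are therefore $p$-th powers. Hence
$$\bar G^\sigma\equiv\bar G\pmod{(z)^{M'}},\qquad M'=\max(M,p).$$

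*Step 3: conclusion.*

Let $B$ be $\bar G$ or one of its first partial derivatives, and suppose $B(\xi)=0$. Then
$$0=B^\sigma(\Phi(\xi,z))\equiv B(\Phi(\xi,z))\pmod{(z)^{M'}},$$
so $\operatorname{ord}B\ge M'$.

Since $\bar G$ is absolutely irreducible, some partial derivative $B$ is a nonzero polynomial. If $\xi$ were singular, (2.1) applied to $\operatorname{Res}_{y_d}(\bar G,B)$ would give $M'\le k^2$. This is false for small $c$, which proves (a).

If $\bar G$ divides $f(y)$, then $k=D$. Otherwise (2.1) applied to $\operatorname{Res}_{y_d}(\bar G,f)$ gives $M'\le kD$. Then $p=O(D)$ and $q=O(D^2)$, which proves (b). ∎

## 4. Counting points

**Proposition 4.1.** *Fix $s$. If $f$ has a Frobenius equation of complexity $s$ and degree $k$, and $D\le cq$, then*
$$N(f)=\big(D/k+O(\eta)\big)\,q^{d-1}.$$

*Proof.* *Step 1: choosing a family of parallel planes.*

Let $v,w$ be vectors of indeterminates and consider $G_\xi(\xi+Tv+Yw)$. The substitution $v\mapsto\xi+Tv+Yw$ is an automorphism of $K[v,w,T^{\pm1},Y]$, so our polynomial is irreducible in that ring. It is not divisible by $T$. By Gauss's lemma it is irreducible in $K(v,w)[T,Y]$.

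The coefficient of $Y^k$ is nonzero, and by Proposition 3.2(a) so is the coefficient of $Y$. Thus the origin is a smooth rational point of the curve. All the conjugate absolutely irreducible factors vanish there, so the polynomial is absolutely irreducible. Choose a polynomial $\Theta$ from (F4) that is nonzero on it.

Let $W(x,v,w)$ be the product of:

- $\Theta$ evaluated on $G(x,x+Tv+Yw)$;
- the coefficients of $Y$ and of $Y^k$ in $G(x,x+Tv+Yw)$;
- $f_D(w)$, $\ \sum w_i\partial_if(x)$, and $v_1w_2-v_2w_1$.

Then $W(\xi,v,w)\ne0$, $\deg_xW=O(D)$, and $\deg_{v,w}W=D+O(1)<q$. By (F2) we can specialize $v,w$ to vectors in $\mathbb F_q^d$ with $W(\xi,v,w)\ne0$.

Take coordinates with $v=e_{d-1}$ and $w=e_d$, and scale $f$. These coordinates are good. Now $W\in\mathbb F[x]$ has degree $O(D)$, is divisible by $\Delta$, and is not divisible by $f$.

For $u\in\mathbb F_q^{d-2}$, factor $f_u=f_u^+f_u^-$ over $\mathbb F$, where $f_u^-$ collects, with multiplicity, the irreducible factors that divide $W_u$. A factor of multiplicity $j\ge2$ divides $\Delta_u$ to order at least $j-1$. Hence $f_u^+$ is squarefree, and $\deg f_u^-\le2\deg\gcd(f_u,W_u)$. By Lemma 2.1(b),
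$$\sum_u\deg f_u^-=O(D^2q^{d-3}).\tag{4.1}$$

*Step 2: counting on one component.*

Let $Z$ be an irreducible component of $\{f_u^+=0\}$, of degree $\delta$. Let $E=\mathbb F(Z)$, and let $\zeta=(u,\zeta_{d-1},\zeta_d)\in X(E)$ be its generic point. The equation of $Z$ is monic of degree $\delta$ in $x_d$, so
$$h(\zeta_{d-1})=h(1:\zeta_{d-1}:\zeta_d)=\delta.$$
Put
$$a=\zeta_{d-1}^q-\zeta_{d-1},\qquad b=\zeta_d^q-\zeta_d,\qquad n_Z=\sum_{\pi\in\mathbb F_q^2}\operatorname{mult}_\pi Z.$$
Then $h(a)=q\delta$. We compute the minimum of the valuations of $a$ and $b$ at each place of $E$.

- At a place at infinity, it is $q$ times the minimum of the valuations of $\zeta_{d-1}$ and $\zeta_d$. These places contribute $-q\delta$ in total.
- At a place above a non-rational affine point, it is $0$.
- At a place above a rational point, it is the multiplicity of the corresponding branch.

Therefore
$$h(b/a)=q\delta-n_Z.\tag{4.2}$$

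Let $F(T,Y)=G(\zeta,\zeta+Te_{d-1}+Ye_d)\in E[T,Y]$. Its height is $O(D\delta)$. Since $W(\zeta)\ne0$, it is irreducible of degree $k$ and contains the monomials $Y$ and $Y^k$. The polynomials $G(x,x)$ and $G(x,x^q)$ vanish on $X$, and $u^q=u$. Hence $F(0,0)=F(a,b)=0$.

It follows that $F(T,TU)/T$ is an irreducible polynomial in $T,U$ of bidegree $(k-1,k)$. It has the same height as $F$ and vanishes at $(a,b/a)$. For $k\ge2$, Lemma 2.3 gives
$$k\,h(b/a)=(k-1)q\delta+O(\delta\sqrt{Dq}).$$
For $k=1$ this also holds, because $h(b/a)\le h(F)$. Combining with (4.2),
$$n_Z=q\delta/k+O(\delta\sqrt{Dq}).$$

*Step 3: summation.*

On a reduced plane curve of degree at most $D$, the sum of $\operatorname{mult}_\pi-1$ over all its points $\pi$ is at most $D^2$. Summing over $Z$, we find that $f_u$ has
$$qD/k+O\big(D\sqrt{Dq}+D^2+q\deg f_u^-\big)$$
zeros in $\mathbb F_q^2$. Sum over $u$ and use (4.1). ∎

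### Proof of Theorem A

If $D\gg q$, the estimate follows from the trivial bound, with $k=1$. So assume $D\le cq$. For affine hypersurfaces the theorem follows from Propositions 3.1, 4.1 and 3.2(b). We reduce to this case while changing the number of points by $O(D^2q^{m-1})$, which costs at most a factor $2$ in $\varepsilon$.

If $X$ is projective, remove its section by a coordinate hyperplane that does not contain it. So let $X\subset\mathbb A^n$.

Choose linear forms $\ell_1,\dots,\ell_m$ that have no common zero on the part of $\overline X$ at infinity, and that are independent on the tangent space at some fixed smooth point. Using the Chow form of the part at infinity, these conditions amount to the nonvanishing of a nonzero polynomial of degree at most $m(D+1)$ in the coefficients. By (F2) they can be met over $\mathbb F_q$. The resulting map $X\to\mathbb A^m$ is finite and separable of degree $D$.

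Take an étale geometric fibre $\{a_1,\dots,a_D\}$. By (F2) there is a linear form $\ell$ over $\mathbb F_q$ with $\ell(a_1)\ne\ell(a_i)$ for all $i>1$. The characteristic polynomial $f\in\mathbb F_q[\ell_1,\dots,\ell_m][T]$ of $\ell$ has a simple root at this fibre. So it equals the minimal polynomial of $\ell$ over $\mathbb F(\ell_1,\dots,\ell_m)$.

Thus $(\ell_1,\dots,\ell_m,\ell)$ maps $X$ finitely and birationally onto the absolutely irreducible hypersurface $\{f=0\}$. This hypersurface has degree $D$, since linear projection cannot increase the degree. The map is an isomorphism over the smooth open set $\{\partial_Tf\ne0\}$. By (F1), the complement on each side has at most $D^2q^{m-1}$ rational points. ∎

## 5. Proof of Theorem B

Frobenius equations can be transported by birational changes of coordinates. We use this to read off the Newton polytope from Proposition 4.1.

Take $G$ from Proposition 3.1, in the original coordinates. Let $Q$ and $R$ be the Newton polytopes of $f$ and $G_\xi$. Then $R$ lies in a bounded cube. It has positive dimension, because $G_\xi(\xi)=0$ and every $\xi_i\ne0$. Write $H_Q(u)=\max_{\beta\in Q}\langle\beta,u\rangle$ for the support function, and put $\mathbf 1=(1,\dots,1)$.

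Let $u,v\in\mathbb Z^d$ be bounded, and define a polynomial in $d+1$ variables by
$$\tilde f(x,t)=t^{H_Q(-u)}(1-t)^{H_Q(-v)}\,f\big(x_1t^{u_1}(1-t)^{v_1},\dots,x_dt^{u_d}(1-t)^{v_d}\big).$$
The substitution is an automorphism once $t(1-t)$ is inverted, and $\tilde f$ is divisible by neither $t$ nor $1-t$. So $\tilde f$ is absolutely irreducible. Its degree is
$$\tilde D=H_Q(\mathbf 1+u+v)+H_Q(-u)+H_Q(-v),\qquad D\le\tilde D=O(D).$$
Counting zeros for each value of $t$ gives $N(\tilde f)=\alpha q^d+O(Dq^{d-1})$.

The function field of $\{\tilde f=0\}$ is $K(\tau)$, with generic point $(\tilde\xi,\tau)$, where $\xi_i=\tilde\xi_i\tau^{u_i}(1-\tau)^{v_i}$. Apply the same construction to $G_\xi$, with $R$ in place of $Q$. We obtain an absolutely irreducible polynomial of degree
$$\tilde k=H_R(\mathbf 1+u+v)+H_R(-u)+H_R(-v)=O(1).$$
It vanishes at $(\tilde\xi,\tau)$. It also vanishes at $(\tilde\xi^q,\tau^q)$, since $(1-\tau)^q=1-\tau^q$. After multiplication by a power of $\tau(1-\tau)$, its coefficients are polynomials of degree $O(D)$ in $(\tilde\xi,\tau)$.

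So $\tilde f$ has a Frobenius equation of bounded complexity and degree $\tilde k$. Proposition 4.1 gives $\tilde D=\alpha\tilde k+O(\eta)$.

Put $\varphi=H_Q-\alpha H_R$. After changing the signs of $u$ and $v$, we have shown that
$$\varphi(\mathbf 1-u-v)+\varphi(u)+\varphi(v)=O(\eta).$$
Comparing this with the same relation for the pair $(u+v,0)$ gives $\varphi(u+v)=\varphi(u)+\varphi(v)+O(\eta)$. Let $b=(\varphi(e_1),\dots,\varphi(e_d))$, and let $H$ be the support function of $b+\alpha R$. Then
$$H_Q(u)=H(u)+O(\eta)\qquad\text{for bounded }u\in\mathbb Z^d.\tag{5.1}$$

There are only boundedly many possibilities for $R$. So each maximal cone of its normal fan is generated by boundedly many bounded integer vectors $u_i$, and $H$ is linear on that cone. Let $u=\sum t_iu_i$ with $0\le t_i\le1$, and let $u^*=\sum u_i$. Sublinearity of $H_Q$ and (5.1) give $H_Q(u)\le H(u)+O(\eta)$. The same bound holds for $u^*-u$, so
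$$H_Q(u)\ge H_Q(u^*)-H_Q(u^*-u)\ge H(u)-O(\eta).$$
These vectors $u$ cover a ball of radius $\gg1$ about the origin. Hence $|H_Q-H|=O(\eta)$ on the unit sphere, which is the required bound on the Hausdorff distance. ∎

## 6. Proof of Theorem C

### Polynomials of small degree in one variable

Let $f$ be absolutely irreducible of degree $D$ in $d\ge2$ variables, with $n=\deg_{x_d}f\ge1$. Its leading coefficient in $x_d$ is coprime to $f$, so (F1) gives
$$N(f)\le nq^{d-1}+D^2q^{d-2}.\tag{6.1}$$

**Lemma 6.1.** *If $n$ is fixed and $D\le q$, then $N(f)\le(1+O(\eta))q^{d-1}$.*

*Proof.* If $D^3\gg q$, then $\eta\gg1$ and (6.1) suffices. So assume $D^3\le cq$. If $f=g(x',x_d^p)$, we may replace $f$ by $g$. Thus we may assume $\Delta\ne0$.

For $v=(v_1,\dots,v_{d-1})$, use Lemma 2.2 to define
$$F_{x,v}(T,Y)=f(x'+Tv,Y),\qquad\gamma_{x,v}(t)=\big(\Delta^2t,\ \Phi_d(x,tv)\big).$$
For $x\in X$ we have $F_{x,v}(\gamma_{x,v})=0$. For indeterminate $v$, the polynomial $F_{\xi,v}$ is irreducible over $K(v)$, by the argument that opens the proof of Proposition 4.1.

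Let $A\in K(v)[T,Y]$ be nonzero of bidegree at most $(D,n-1)$. Then $\operatorname{Res}_Y(F_{\xi,v},A)$ is nonzero of degree less than $2nD$. Hence the linear map
$$A\mapsto A(\gamma_{\xi,v}(t))\bmod t^{2nD}$$
is injective on such polynomials.

By Lemma 2.2, the entries of its matrix have degree $O(D^2)$ in $x$, degree $O(D)$ in $x_d$, and degree $O(D)$ in $v$. The matrix has $O(D)$ columns. Choose a nonzero maximal minor. By (F2), specialize $v$ to a nonzero vector over $\mathbb F_q$ so that the minor remains nonzero at $\xi$. Let $W(x)$ be $\Delta$ times this minor. Then
$$f\nmid W,\qquad\deg W=O(D^3),\qquad\deg_{x_d}W=O(D^2).$$
By the Sylvester determinant, $\operatorname{Res}_{x_d}(f,W)$ has degree $O(D^3)$. Treating the zeros of the leading coefficient as in (6.1), we find that $W$ vanishes at only $O(D^3q^{d-2})$ points of $X(\mathbb F_q)$.

Now let $a\in X(\mathbb F_q)$ with $W(a)\ne0$. Some absolutely irreducible factor of $F_{a,v}$ vanishes on $\gamma_{a,v}$. Since the minor is nonzero at $a$, this factor has $Y$-degree $n$.

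Consider the $q^{d-2}$ rational planes parallel to $(v,0)$ and $e_d$. On each plane containing such a point $a$, the restriction of $f$ has exactly one absolutely irreducible factor of $Y$-degree $n$. That factor is therefore defined over $\mathbb F_q$. It defines a curve of geometric genus at most $(n-1)(D-1)$, which is smooth at all such points $a$ in the plane. By Weil's bound the plane contains at most $q+O(D\sqrt q)$ of them. Altogether,
$$N(f)\le q^{d-1}\big(1+O(Dq^{-1/2}+D^3/q)\big)=q^{d-1}(1+O(\eta)).\qquad∎$$

### Reduced position

Let $f$ be an irreducible Laurent polynomial over $\mathbb F_q$, with Newton polytope $Q$ of dimension $e\ge1$. Put
$$\nu(f)=\#\{x\in(\mathbb F_q^*)^d:f(x)=0\}\big/(q-1)^{d-1}.$$
A monomial change of variables makes $f$ depend on only $e$ variables. It preserves $\nu(f)$, $L(Q)$ and $\lambda(Q)$. So we regard $Q$ as a polytope in $\mathbb R^e$.

Let $w$ be the lattice width of $Q$. Let $s$ be the largest number such that $Q$ contains a segment $[a,a+sv]$ with $0\ne v\in\mathbb Z^e$. Both $s$ and $a$ can be taken rational, and clearing denominators gives $s\le\lambda(Q)$.

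The first successive minimum of $Q-Q$ is $1/s$. By Mahler's transference theorem, all successive minima of its polar body are $O(s)$. Hence the dual lattice has a basis along which all widths of $Q$ are $O(s)$, one of them being $w$ [Ca, Chs. V and VIII].

We may therefore put $f$ in *reduced position*: it is an irreducible polynomial in $x_1,\dots,x_e$, not a monomial, with
$$D=\deg f=O(s)=O(\lambda(Q)),\qquad\deg_{x_e}f=w.$$
Put $\alpha=N(f)/q^{e-1}$. Then $\alpha\le D$ and $\nu(f)\le\alpha(1+O(1/q))$.

If $e=1$, then $\nu(f)\le1$. If $e\ge2$ and $f$ is not absolutely irreducible, its rational zeros lie on two distinct conjugate factors, so $\alpha\le D^2/q$.

We also use Khinchin's flatness theorem [Ba, Ch. VII], in the following form. There is $\kappa=\kappa(e)$ such that every translate of $(\kappa/w)Q$ contains a lattice point.

### Irreducible polynomials

**Proposition 6.2.** *If $\lambda(Q)\le cq$, then $\nu(f)\le L(Q)+O(\lambda(Q)^{3/2}q^{-1/2})$.*

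*Proof.* We may assume that $e\ge2$ and that $f$ is absolutely irreducible and in reduced position. It suffices to prove $\alpha\le L(Q)+O(\eta)$. If $w\le2\kappa$, this follows from Lemma 6.1.

Let $w>2\kappa$. Then $\frac12(a+Q)$ contains a lattice point $b$, and $[b,b+\frac s2v]\subset Q$. Hence
$$L(Q)\ge\max(1,\lfloor s/2\rfloor)\gg D.$$
We may assume $\alpha>L(Q)$, so Theorems A and B apply with $\varepsilon\gg1$. If $D\le c\sqrt q$, Theorem A gives $\alpha=1+O(\eta)$ and we are done. Otherwise $\eta\gg1$, so errors of size $O(1)$ are harmless.

By (6.1), $w\ge\alpha-D^2/q\gg D$. Every translate of $(\kappa/w)Q$ meets the lattice, so this body has volume at least $1$. Thus $\operatorname{vol}Q\gg D^e$. Since $Q\subset[0,D]^e$ is convex, it contains a ball of radius $\gg D$.

It follows that the $O(\eta)$-neighbourhood of $Q$ lies in a translate of $(1+\theta)Q$, for some $\theta=O(\eta/D)$. By Theorem B, $Q$ contains a translate of $\frac\alpha{1+\theta}R$.

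Write $Q=(1-\kappa/w)Q+(\kappa/w)Q$ and use flatness again. This shows that $Q$ contains a *lattice* translate of $\beta R$, where
$$\beta=\frac{\alpha(1-\kappa/w)}{1+\theta}=\alpha-O(\eta).$$
Translating $R$ beforehand so that $0$ is a vertex, we have $\lfloor\beta\rfloor R\subset\beta R$. Hence $L(Q)\ge\lfloor\beta\rfloor=\alpha-O(\eta)$. ∎

**Proposition 6.3.** *There is $\omega=\omega(d)>0$ such that, if $\lambda(Q)\le c\max(p,\sqrt q)$:*

(a) *if $\lambda(Q)>1$, then $\nu(f)\le(1-\omega)\lambda(Q)$;*

(b) *if $\lambda(Q)=1$, then $\nu(f)\le1$ for $e\ne3$, and $\nu(f)\le1+2(q-1)^{-2}$ for $e=3$.*

*Proof.* Both claims are clear for $e=1$. Let $e\ge2$ and put $f$ in reduced position.

(a) We may assume $\nu(f)\ge\lambda(Q)/2$. Then $\alpha\gg D$, so $f$ is absolutely irreducible. Theorem A gives $D=O(1)$ and $\nu(f)\le1+O(q^{-1/2})$. There are only boundedly many possibilities for $Q$, so $\lambda(Q)-1\gg1$. Since $q$ is large, (a) follows.

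(b) We first show that the lattice points of $Q$ are affinely independent. If not, there is a relation
$$\sum a_iv_i=\sum b_jw_j=:o$$
among distinct lattice points $v_i,w_j\in Q$, with positive rational weights satisfying $\sum a_i=\sum b_j=1$. Let $Q'$ be the convex hull of these points, and let
$$Z=\sum_{i,j}a_ib_j[v_i,w_j]\subset Q'.$$

Suppose a linear form $\ell$ has the same maximum $M$ on $Z$ as on $Q'$. Then $\max(\ell(v_i),\ell(w_j))=M$ for all $i,j$. So $\ell=M$ on all the $v_i$ or on all the $w_j$. Then $\ell(o)=M$, which forces $\ell$ to be constant on $Q'$.

Thus $Z$ lies in the relative interior of $Q'$, and a rational homothet of $Z$ with ratio greater than $1$ lies in $Q$. As $\sum a_ib_j=1$, this gives $\lambda(Q)>1$, a contradiction.

So $Q$ is a simplex and $f=\sum_{i=0}^ec_ix^{v_i}$. Let $V=e!\operatorname{vol}Q$. Since $s\le1$, Minkowski's convex body theorem gives
$$\binom{2e}e\frac V{e!}=\operatorname{vol}(Q-Q)\le2^e.$$
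Hence $V=1$ for $e=2$, $V\le2$ for $e=3$, and $V=O(1)$ in general.

Let $N^*$ be the number of zeros of $f$ in $(\mathbb F_q^*)^e$, and let $\psi$ be a nontrivial additive character of $\mathbb F_q$. The endomorphism $(t,x)\mapsto(tx^{v_i})_i$ of $(\mathbb F_q^*)^{e+1}$ has kernel and cokernel of the same order, at most $V$. Therefore
$$qN^*-(q-1)^e=\sum_{t,x}\psi(tf(x))=\sum_\chi\prod_{i=0}^e\ \sum_{y\in\mathbb F_q^*}\chi_i(y)\psi(c_iy),$$
where $\chi=(\chi_0,\dots,\chi_e)$ runs over the characters of the cokernel. Gauss sums have absolute value at most $\sqrt q$, so
$$N^*\le\frac{(q-1)^e-(-1)^e}q+(V-1)q^{(e-1)/2}.$$
For $e=2$ the right side is $q-2$. For $e=3$ it is at most $(q-1)^2+2$. For $e\ge4$ and large $q$ it is at most $(q-1)^{e-1}$, because $(e-1)/2<e-2$. ∎

### End of the proof

If $\lambda\gg q$, part 1 is trivial. So assume $\lambda\le cq$.

*Lower bound.* Let $a+\sum_{i=1}^L[0,v_i]\subset P$, with $a\in\mathbb Z^d$ and nonzero $v_i\in\mathbb Z^d$. Choose $c_1,\dots,c_L\in\mathbb F_q^*$ independently and uniformly at random. A given point of the torus is a zero of $x^a\prod(x^{v_i}-c_i)$ with probability $1-(1-\frac1{q-1})^L$. Hence
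$$N_P(q)\ge L(q-1)^{d-1}-\binom L2(q-1)^{d-2}.$$
This suffices, since $L\le\lambda\le q$.

*Upper bound.* Let $f$ be nonzero with exponents in $P$. Factor it into irreducible Laurent polynomials $f_i$ over $\mathbb F_q$, with Newton polytopes $Q_i$. Both $L$ and $\lambda$ are monotone and superadditive, so
$$\nu(f)\le\sum\nu(f_i),\qquad\sum L(Q_i)\le L,\qquad\sum\lambda(Q_i)\le\lambda.$$
Summing Proposition 6.2 over $i$ proves part 1.

For part 2, Proposition 6.3 gives $\nu(f)\le\lambda$ if $d\le2$, and $\nu(f)\le\lambda(1+2(q-1)^{-2})$ if $d\ge3$. In both cases $N_P(q)\le\lambda q^{d-1}$.

Finally, let $\lambda'$ be the sum of those $\lambda(Q_i)$ that exceed $1$. Proposition 6.3 gives
$$\nu(f)\le\lambda-\omega\lambda'+O(1/q).\tag{6.2}$$
If $\omega\lambda'\ge\lambda-L$, we are done. Otherwise $\lambda'=O(\lambda-L)$. Apply Proposition 6.2 to the factors with $\lambda(Q_i)>1$, and Proposition 6.3(b) to the others. This gives
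$$\nu(f)\le L+O\big((1+\lambda-L)^{3/2}q^{-1/2}\big).\qquad∎$$

## 7. The corollaries, and sharpness

*Proof of Corollary D.* For polygons $\lambda-L$ is bounded, as noted in [SS2]. Here is a proof. By [SS1, §3], $L(tP)$ is attained by a zonotope with at most three edge directions. So $P$ contains a translate of $\sum_{i=1}^3\alpha_i[0,v_i]$, with pairwise independent lattice vectors $v_i$, with $\alpha_1\ge\alpha_2\ge\alpha_3\ge0$, and with $\sum\alpha_i=L(tP)/t$.

- If $\alpha_2\ge1$, then $L\ge\sum\lfloor\alpha_i\rfloor-2$, because every translate of $[0,v_1]+[0,v_2]$ contains a lattice point.
- If $\alpha_2<1$, we use $L\ge\lfloor\alpha_1\rfloor$. This holds because some longest chord of $P$ in direction $v_1$ ends at a vertex.

Hence $\lambda\le L+5$.

If $f$ has $L$ irreducible factors, the required bound is proved in [SS1, §2], without the threshold on $q$. Suppose $f$ has at most $L-1$ factors and $\nu(f)>L$. By (6.2), $\lambda'=O(1)$. So there are boundedly many factors with $\lambda(Q_i)>1$, each of bounded degree in reduced position. By Weil's bound each has $\nu(f_i)\le1+O(q^{-1/2})$. The other factors have $\nu(f_i)\le1$. Thus $\nu(f)\le L-1+O(q^{-1/2})$, a contradiction. ∎

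*Proof of Corollary E.* A maximal curve over $\mathbb F_{r^2}$ embeds over that field as a projective curve of degree $r+1$ [KT1]. Theorem A, with $q=r^2$ and $D=r+1$, gives
$$r^2+1+2gr=(r+1)r^2/k+O_\varepsilon(r^{5/2}).$$
Conversely, if $k\mid r+1$, the curve $y^r+y=x^{(r+1)/k}$ is a quotient of the Hermitian curve and so is maximal. Its genus is $\frac12(r-1)(\frac{r+1}k-1)$. ∎

**Every $k$ occurs in Theorem A with $D\to\infty$.** Over $\mathbb F_{r^2}$, the affine curve $x^{r+1}+(y+x^k)^{r+1}=1$ is isomorphic to the affine Hermitian curve. It has degree $k(r+1)$ and $r^3-r$ points.

**The error term in Theorem A is optimal.** Let $r$ be the square of a large prime power congruent to $2$ modulo $3$, so that the Fermat cubic is maximal over $\mathbb F_r$. Let $q$ be a power of $r$, and put $j=(q-1)/(r-1)$. The map $x\mapsto x^j$ is the norm to $\mathbb F_r$. So the smooth curve $x^{3j}+y^{3j}+1=0$, of degree $D=3j$, has $j^2(r+2\sqrt r+O(1))$ points over $\mathbb F_q$. This differs from $Dq/3$ by an amount of order $D^{3/2}q^{1/2}$.

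**The range $D=o(q)$ is optimal.** Let $A,B\subset\mathbb F_q$, with $|A|=D$ prime and $0<|B|<D$. The curves
$$\prod_{a\in A}(x-a)=t\prod_{b\in B}(y-b),\qquad t\in\mathbb F_q^*,$$
are absolutely irreducible, because the two degrees are coprime. They all contain $A\times B$ and are otherwise disjoint. So one of them has $D|B|+O(q)$ points. If $D\sim\theta q$ with $0<\theta<1$ fixed, every number in $[0,\theta]$ is therefore a limit of the ratios $\#X(\mathbb F_q)/(Dq)$.

The same range is optimal for toric codes. For $P=[0,t]^2$ with $t<q-1$, we have $L=\lambda=2t$ and $N_P(q)=2t(q-1)-t^2$. This is asymptotic to $\lambda q$ only when $t=o(q)$.

**Both $L$ and $\lambda$ are needed in Theorem C.** The tetrahedron with vertices $0$, $e_1$, $e_3$, $e_1+be_2+e_3$ has no other lattice points, so $L=1$. If $b\mid q-1$, the polynomial $1-x+z-xy^bz$ has $(q-1)^2+(b-2)q+2$ zeros in the torus (compare [MSS, §1]). Taking $b=(q-1)/2$ shows that $\lambda$ cannot be replaced by $L$ in the error term.

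This tetrahedron contains the segment from $(\frac12,0,\frac12)$ to $(\frac12,\frac b2,\frac12)$, so $\lambda\ge b/2$. In particular, the supremum of $\lambda-L$ asked for in Problem 1 of [SS2] is infinite for $d\ge3$.

## References

- [Ab] M. Abouzaid, *Heights and logarithmic gcd on algebraic curves*, Int. J. Number Theory 4 (2008).
- [AB] N. Arakelian, H. Borges, *Frobenius nonclassicality with respect to linear systems of curves of arbitrary degree*, arXiv:1409.8549.
- [ADL] S. Asgarli, L. Duan, K.-W. Lai, *Frobenius nonclassical hypersurfaces*, arXiv:2207.11981.
- [Ba] A. Barvinok, *A Course in Convexity*, AMS, 2002.
- [BH] H. Borges, M. Homma, *Points on singular Frobenius nonclassical curves*, arXiv:1511.00339.
- [Ca] J. W. S. Cassels, *An Introduction to the Geometry of Numbers*, Springer, 1959.
- [CM] A. Cafure, G. Matera, *Improved explicit estimates on the number of solutions of equations over a finite field*, arXiv:math/0405302.
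- [CZ] P. Corvaja, U. Zannier, *Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields*, J. Eur. Math. Soc. 15 (2013).
- [DKSS] Z. Dvir, S. Kopparty, S. Saraf, M. Sudan, *Extensions to the method of multiplicities, with applications to Kakeya sets and mergers*, SIAM J. Comput. 42 (2013).
- [Gi] M. Giulietti, *On the number of rational points of a plane algebraic curve*, arXiv:math/0211128.
- [Ha] P. Habegger, *Quasi-equivalence of heights and Runge's theorem*, in Number Theory – Diophantine Problems, Uniform Distribution and Applications, Springer, 2017.
- [HV] A. Hefez, J. F. Voloch, *Frobenius non classical curves*, Arch. Math. 54 (1990).
- [KT1] G. Korchmáros, F. Torres, *Embedding of a maximal curve in a Hermitian variety*, Compositio Math. 128 (2001).
- [KT2] G. Korchmáros, F. Torres, *On the genus of a maximal curve*, arXiv:math/0008202.
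- [LR] G. Lachaud, R. Rolland, *On the number of points of algebraic sets over finite fields*, J. Pure Appl. Algebra 219 (2015).
- [LS] J. Little, H. Schenck, *Toric surface codes and Minkowski sums*, SIAM J. Discrete Math. 20 (2006).
- [LW] S. Lang, A. Weil, *Number of points of varieties in finite fields*, Amer. J. Math. 76 (1954).
- [MSS] K. Meyer, I. Soprunov, J. Soprunova, *$\mathbb F_q$-zeros of sparse trivariate polynomials and toric 3-fold codes*, arXiv:2105.10071.
- [Sch] W. M. Schmidt, *Equations over Finite Fields: An Elementary Approach*, Lecture Notes in Math. 536, 1976.
- [Sl] K. Slavov, *Improved Lang–Weil bounds for a geometrically irreducible hypersurface over a finite field*, arXiv:2105.14868.
- [SS1] I. Soprunov, J. Soprunova, *Toric surface codes and Minkowski length of polygons*, arXiv:0802.2088.
- [SS2] I. Soprunov, J. Soprunova, *Eventual quasi-linearity of the Minkowski length*, arXiv:1412.4404.
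- [SV] K.-O. Stöhr, J. F. Voloch, *Weierstrass points and curves over finite fields*, Proc. London Math. Soc. 52 (1986).
- [Ta] S. Tafazolian, *A proof of the Korchmáros–Torres conjecture on the genus of maximal curves*, arXiv:2612.02651.
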